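# Single-Symbol ML Decodable STBCs with Subexponential Delay via Locally Decodable Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*—Full-diversity Space-Time Block Codes (STBCs) whose symbols can be ML decoded one at a time exist for any number $N$ of transmit antennas, but the published constructions of rate $R$ have delay $2^{\Omega(RN)}$. We show that this growth can be avoided when the weight matrices are not required to be unitary. For every $\delta>0$, we construct generalized complex orthogonal designs with rate $1/\mathrm{polylog}\,N$ and delay at most $2^{N^\delta}$. We also construct such designs with rate $N^{-o(1)}$ and delay $2^{N^{o(1)}}$. If the columns of the design need not be orthogonal, rate $N^{-\epsilon}$ is attained with quasi-polynomial delay for every $\epsilon>0$. The constructions rest on a general method that converts two-query locally decodable codes over $\mathbb{R}$ into families of exactly Hurwitz-Radon orthogonal matrices.

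## I. INTRODUCTION

Let a $T\times N$ codeword $\mathfrak{X}$ be sent from $N$ antennas over the quasi-static channel $Y=\mathfrak{X}H+W$, where $H$ is known at the receiver and $W$ is white Gaussian noise. A *design* in real symbols $s_1,\dots,s_K$ is a matrix $\mathbf{X}=\sum_k s_kA_k$ with $\mathbb{R}$-linearly independent *weight matrices* $A_k\in\mathbb{C}^{T\times N}$. Its *delay* is $T$ and its *rate* is $R=K/2T$ complex symbols per channel use. Two symbols do not interact in the ML metric if their weight matrices are Hurwitz-Radon orthogonal:

$$A_k^HA_l+A_l^HA_k=\mathbf{0}. \tag{1}$$

Natarajan and Rajan [1] used codes over $\mathbb{F}_4$ to build square designs in which (1) holds for many pairs. The ideal case is that (1) holds for *all* pairs and every $A_k$ has rank $N$. Each real symbol is then decoded on its own, and all real constellations give full diversity. We call such a design *single-symbol decodable* (SSD). The principal examples are the complex orthogonal designs (CODs) and the generalized CODs (GCODs) of [2], [3]. The problem of finding their least delay for a given rate goes back to Tarokh, Jafarkhani and Calderbank [2].

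In [2], CODs of rate $1/2$ and delay $2^{N/2+O(1)}$ were constructed, and in [4] this delay was halved. The CODs of [5] have rate slightly above $1/2$ and a still larger delay. Exponential lower bounds on the delay were proved for maximal rate CODs without linear processing in [6], and for balanced CODs in [7]. The coordinate interleaved designs of [8] are assembled from CODs and inherit their growth in delay.

The standard way to shorten the delay is to split the antennas into $g$ sets and repeat a smaller design on each set in turn. This gives rate $1/2g$ and delay $g2^{\Theta(N/g)}$. To our knowledge, no published family of SSD designs does better than $R=O((\log T)/N)$.

The related Hurwitz problem on sums of squares has seen major progress over $\mathbb{C}$. A product of two sums of $n$ squares was written with $O(n^{1.62})$ squares in [9] and with $n^{\sqrt2+o(1)}$ squares in [10]. These identities use squares of complex forms. An STBC needs squared absolute values, so they do not yield STBCs.

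The contributions of this paper, and the sections in which they appear, are listed below.

- We introduce *decoding tables* and construct them from two-query locally decodable codes (Section III).
- We show that every decoding table gives an SSD design. For each $\epsilon>0$, this yields SSD designs with rate at least $N^{-\epsilon}$ and delay $2^{(\log N)^{O(1)}}$. Their weight matrices have singular values between $1$ and $N^{O(1)}$ (Section IV).
- We construct GCODs with rate $1/\mathrm{polylog}\,N$ and delay at most $2^{N^\delta}$, for each $\delta>0$. We also construct GCODs for which both $1/R$ and $\log T$ are at most $2^{O(\sqrt{\log N}\log\log N)}$ (Section V).

Table I compares the new designs with the earlier ones. The results are asymptotic in $N$. They do not reach constant rate, and they do not give CODs with equal weights. These limits are discussed in Section VI.

The codes in Section III adapt known ideas. Their decoding rule is a real version of the private information retrieval scheme of Dvir and Gopi [11]. Testing a Hamming distance in two different characteristics comes from [12]–[15], and a similar device was applied to the Hurwitz problem in [9]. The conversion of such codes into designs, in Sections IV and V, is the new part.

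**Notation:** The transpose and the conjugate transpose of $A$ are $A^\top$ and $A^H$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. The Kronecker product is $\otimes$, and $\mathbf{1}\{\cdot\}$ is the indicator function. The matrix obtained by stacking $A$ above $B$ is $[A;B]$. The support of a matrix is the set of positions of its non-zero entries. Logarithms are to base 2, and $H_2$ is the binary entropy function.

## II. PRELIMINARIES

In this section we restate the construction problem in terms of real matrices and collect the facts about polynomials that we need.

For an SSD design, (1) gives

$$\mathbf{X}^H\mathbf{X}=\sum_k s_k^2A_k^HA_k. \tag{2}$$

This is positive definite whenever some $s_k\ne0$, so differences of distinct codewords have full rank. Further,

$$\|Y-\mathbf{X}H\|_F^2=\|Y\|_F^2+\sum_k\Big(s_k^2\|A_kH\|_F^2-2s_k\,\mathrm{Re}\,\mathrm{Tr}(Y^HA_kH)\Big),$$

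so the ML decoder treats the symbols separately.

*Definition 1 ([2], [3]):* A GCOD of rate $K/T$ is a $T\times N$ matrix $\mathbf{G}$, whose entries are linear combinations of complex symbols $z_1,\dots,z_K$ and their conjugates, such that

$$\mathbf{G}^H\mathbf{G}=\sum_k|z_k|^2D_k$$

for some positive definite diagonal matrices $D_k$. It is a COD if every $D_k$ equals $I_N$.

A GCOD is an SSD design in the real and imaginary parts of its symbols.

By a *pencil* we mean a real matrix $M(v)=\sum_xv_xM_x$ whose entries are linear forms in $v\in\mathbb{R}^N$. Its *Gram matrix* is $M(v)^\top M(v)$. We often omit the argument $v$. Stacking pencils adds their Gram matrices.

*Proposition 1:* Let $M(v)$ be a $T\times K$ pencil whose Gram matrix is diagonal, with positive definite quadratic forms $q_1(v),\dots,q_K(v)$ on the diagonal.

1) There is an SSD design of delay $T$ and rate $K/2T$ with real weight matrices that satisfy $\|A_kv\|^2=q_k(v)$.
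2) If every $q_k$ is a diagonal form, there is a GCOD of delay $2T$ and rate $K/2T$.

*Proof:* Write the $k^{th}$ column of $M(v)$ as $A_kv$. The $(k,l)$ entry of the Gram matrix is $v^\top A_k^\top A_lv$. Its vanishing for all $v$ gives (1), and the definiteness of $q_k$ shows that $A_k$ has rank $N$. Linear independence follows from (2).

For the second part, let $\mathbf{G}=[\sum_kz_kA_k;\ \sum_k\bar z_kA_k]$. Then

$$\mathbf{G}^H\mathbf{G}=\sum_{k,l}\bar z_kz_l(A_k^\top A_l+A_l^\top A_k)=2\sum_k|z_k|^2A_k^\top A_k,$$

and each $A_k^\top A_k$ is diagonal. ∎

Deleting columns of an SSD design or a GCOD gives a design of the same kind, rate and delay. Hence we assume that $N=2^t$ with $t\ge1$, and we index the antennas by $\mathcal{N}=\{0,1\}^t$.

Let $d(x,y)$ denote the Hamming distance on $\mathcal{N}$, and let $\mathsf{b}(D)=\sum_{0\le i\le D}\binom ti$. We use the standard bounds

$$\mathsf{b}(D)\le(t+1)^D,\qquad \mathsf{b}(\eta t)\le N^{H_2(\eta)}\quad\text{for }0<\eta\le\tfrac12. \tag{3}$$

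Over any field, the functions on $\mathcal{N}$ of degree at most $D$ form a space of dimension $\mathsf{b}(D)$. Over $\mathbb{R}$, this space is spanned by the Walsh functions $\chi_J(y)=(-1)^{\sum_{j\in J}y_j}$ with $|J|\le D$. The Walsh coefficients of a function $f$ are at most $\max|f|$ in absolute value.

*Proposition 2:* Let $r$ be a power of a prime $p$, and let $x\in\mathcal{N}$. The function $\delta_{r,x}:\mathcal{N}\to\mathbb{F}_p$ given by $\delta_{r,x}(y)=\mathbf{1}\{r\text{ divides }d(x,y)\}$ has degree at most $r-1$.

*Proof:* Let $d=d(x,y)$. The integer $\binom di$ is the $i^{th}$ elementary symmetric polynomial in the affine functions $\mathbf{1}\{y_j\ne x_j\}$. So $\sum_{i=0}^{r-1}(-1)^i\binom di$ has degree at most $r-1$ in $y$.

This sum is $1$ for $d=0$, and it equals $(-1)^{r-1}\binom{d-1}{r-1}$ for $d\ge1$. In $\mathbb{F}_p$ we have $(-1)^{r-1}=1$. All base-$p$ digits of $r-1$ equal $p-1$. By Lucas' theorem, $\binom{d-1}{r-1}$ is therefore $1$ modulo $p$ if $r$ divides $d$, and $0$ otherwise. ∎

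## III. DECODING TABLES

Let $S$ and $S'$ be real matrices with $N$ columns. We say that $v_x$ is *decodable from* $(S,S')$ if there are real vectors $\alpha,\beta$ such that

$$v_x=\alpha^\top Sv+\beta^\top S'v\quad\text{for all }v\in\mathbb{R}^N. \tag{4}$$

*Definition 2:* Let $\mathcal{A}$ be a set with $n$ elements. Suppose that we are given a real $w\times N$ matrix $S_a$ for each $a\in\mathcal{A}$, and a permutation $\sigma_x$ of $\mathcal{A}$ for each $x\in\mathcal{N}$. We call $n$ the *length* and $w$ the *width*.

1) The data form a *two-query code* if $v_x$ is decodable from $(S_a,S_{\sigma_x(a)})$ for all $a$ and $x$.
2) The data form a *decoding table* if $v_x$ is decodable from $(S_a,S_b)$ whenever $\sigma_x(a)=\sigma_y(b)$ for some $y\ne x$.

Either object is *bounded* if the entries of every $S_a$ lie in $[-1,1]$ and the required vectors $\alpha,\beta$ can be chosen with entries in $[-1,1]$.

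*Example 1:* Let $\mathcal{A}=\{\pm1\}^N$ and $S_av=\sum_ya_yv_y$, and let $\sigma_x$ negate the coordinate $a_x$. This is the Hadamard code, a two-query code of width $1$ and length $2^N$.

### A. Tables from two-query codes

*Proposition 3:* A two-query code of length $m$ and width $u$ gives a decoding table of length $m^{2t}$ and width $2tu$. If the code is bounded, so is the table.

*Proof:* Let the code have index set $\mathcal{Q}$, matrices $C_q$ and permutations $\pi_x$. Let $\mathcal{A}$ be the set of arrays $a=(a_{j,c})$ with entries in $\mathcal{Q}$, where $1\le j\le t$ and $c\in\{0,1\}$. Let $S_a$ be the stack of the $2t$ matrices $C_{a_{j,c}}$. Let $\sigma_x$ apply $\pi_x$ in the positions $(j,x_j)$ and fix the other positions.

Suppose that $\sigma_x(a)=\sigma_y(b)$ with $x\ne y$, and choose $j$ with $x_j\ne y_j$. Comparing position $(j,x_j)$ gives $b_{j,x_j}=\pi_x(a_{j,x_j})$. So $v_x$ is decodable from the corresponding blocks of $S_a$ and $S_b$. ∎

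*Proposition 4:* If $r$ is a power of $2$, there is a bounded two-query code of length $2^{\mathsf{b}(r-1)}$ and width $\mathsf{b}(t/r)$.

*Proof:* Let $\mathcal{Q}$ be the Reed-Muller code consisting of all functions $q:\mathcal{N}\to\mathbb{F}_2$ of degree at most $r-1$. By Proposition 2, $\pi_x(q)=q+\delta_{r,x}$ is a permutation of $\mathcal{Q}$. Put $D=\lfloor t/r\rfloor$, and let $C_qv$ have the entries

$$\sum_y\chi_J(y)(-1)^{q(y)}v_y,\qquad|J|\le D.$$

The real function

$$f(y)=\prod_{k=1}^D\Big(1-\frac{d(x,y)}{kr}\Big)$$

has degree at most $D$. It equals $1$ at $x$ and vanishes at every other point where $\delta_{r,x}$ is non-zero. Hence, with $q'=\pi_x(q)$,

$$\sum_yf(y)(-1)^{q(y)}v_y-\sum_yf(y)(-1)^{q'(y)}v_y=2(-1)^{q(x)}v_x.$$

Expanding $f$ in Walsh functions gives (4).

For boundedness, let $z=d(x,y)/r$ and $i=\lfloor z\rfloor\le D$. Then

$$|f(y)|=\frac1{D!}\prod_{k=1}^D|k-z|\le\frac{i!\,(D-i)!}{D!}\le1.$$

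So the Walsh coefficients of $f$ lie in $[-1,1]$. ∎

### B. Tables with zero columns

The construction of GCODs needs a table in which each antenna is absent from a fixed fraction of the matrices $S_a$.

*Proposition 5:* For every integer $r>\sqrt t$, there is a decoding table with $\log n\le3\,\mathsf{b}(3r)$ and $w=3\,\mathsf{b}(2t/r+1)$ such that, for every $x$, column $x$ of $S_a$ is zero for exactly one sixth of the elements $a\in\mathcal{A}$.

*Proof:* For $p=2,3$, let $r_p$ be the least power of $p$ that is at least $r$. Then $r_p<3r$. Let $\mathcal{A}$ be the set of pairs $a=(a_2,a_3)$, where $a_p:\mathcal{N}\to\mathbb{F}_p$ has degree less than $r_p$. This gives $\log n\le(1+\log3)\,\mathsf{b}(3r)$. Define

$$\sigma_x(a)=(a_2+\delta_{r_2,x},\ a_3+\delta_{r_3,x}).$$

Let $S_av$ have the entries

$$\sum_z\chi_J(z)\,\mathbf{1}\{a_p(z)=c\}\,v_z,$$

where $p\in\{2,3\}$, $c\in\mathbb{F}_p\setminus\{0\}$ and $|J|\le2t/r+1$. Column $x$ is zero exactly when $a_2(x)=0$ and $a_3(x)=0$. Evaluation at $x$ is a surjective linear map onto each $\mathbb{F}_p$, so this happens for one sixth of all $a$.

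Now let $\sigma_x(a)=\sigma_y(b)$ with $x\ne y$. Since $0<d(x,y)\le t<r_2r_3$, there is a $p$ such that $r_p$ does not divide $d(x,y)$. For this $p$,

$$b_p-a_p=\delta_{r_p,x}-\delta_{r_p,y},$$

and so $b_p(x)\ne a_p(x)$. Choose a non-zero $c\in\mathbb{F}_p$ equal to one of these two values. Choose $j$ with $x_j\ne y_j$, and put

$$f(z)=\mathbf{1}\{z_j=x_j\}\prod_{k=1}^{\lfloor t/r_p\rfloor}\big(d(x,z)-kr_p\big)\big(d(y,z)-kr_p\big).$$

This real function has degree at most $2t/r+1$, and $f(x)\ne0$.

Suppose that $z\ne x$ and $a_p(z)\ne b_p(z)$. Then either $z=y$, or one of $d(x,z)$ and $d(y,z)$ is a positive multiple of $r_p$. In each case $f(z)=0$. Therefore

$$\sum_zf(z)\big(\mathbf{1}\{a_p(z)=c\}-\mathbf{1}\{b_p(z)=c\}\big)v_z=\pm f(x)v_x.$$

Expanding $f$ in Walsh functions gives (4). ∎

## IV. SSD DESIGNS VIA DECODING TABLES

Fix a decoding table of length $n$ and width $w$. Let $P_x$ be the $n\times n$ permutation matrix that sends the basis vector $e_a$ to $e_{\sigma_x(a)}$. Define the pencils

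$$L(v)=\sum_xv_xP_x,\qquad Z_\mu(v)=\mathrm{diag}\big((S_av)_\mu\big)_{a\in\mathcal{A}},\qquad Z=[Z_1;\dots;Z_w].$$

The Gram matrix of $Z$ is diagonal, with entries $\|S_av\|^2$.

For the table obtained from Propositions 3 and 4, the coefficient matrices of $L$ and $Z_\mu$ are signed tensor products of Pauli matrices. Under the correspondence of [1], they are words over $\{0,1\}$ and over $\{0,\omega\}$ respectively. Here they are attached to the antennas instead of the symbols.

The pencil $L$ has only $n$ rows and involves every antenna in every column, but its columns are not orthogonal. We first cancel its cross terms by perturbing a large multiple of $Z$. This leaves a small second-order error. We then remove that error exactly, by taking two copies of the construction and letting each correct the other.

### A. Cancelling the cross terms

Let $\mathcal{E}_x$ be the set of pairs $(a,b)$ such that $v_x$ is decodable from $(S_a,S_b)$. This set is symmetric. The $(a,b)$ entry of $P_x^\top P_y$ is non-zero only if $\sigma_x(a)=\sigma_y(b)$. Applying Definition 2 in both orders shows that

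$$P_x^\top P_y\text{ is supported in }\mathcal{E}_x\cap\mathcal{E}_y\quad\text{for }x\ne y. \tag{5}$$

*Proposition 6:* If the real $n\times n$ matrix $Q$ is supported in $\mathcal{E}_x$, then

$$v_xQ=\sum_{\mu=1}^w\big(Z_\mu(v)Q_\mu+Q'_\mu Z_\mu(v)\big)$$

for some constant matrices $Q_\mu,Q'_\mu$ whose supports lie in that of $Q$.

*Proof:* For each $(a,b)$ in the support of $Q$, take $\alpha,\beta$ as in (4) for the pair $(S_a,S_b)$. Set $(Q_\mu)_{ab}=\alpha_\mu Q_{ab}$ and $(Q'_\mu)_{ab}=\beta_\mu Q_{ab}$, and set all other entries to zero. The $(a,b)$ entry of the right side is $(\alpha^\top S_av+\beta^\top S_bv)Q_{ab}=v_xQ_{ab}$. ∎

*Proposition 7:* There is a $wn\times n$ pencil $G(v)=\sum_xv_xG_x$ such that

$$\tfrac12(P_x^\top L+L^\top P_x)=v_xI_n+Z^\top G_x+G_x^\top Z\quad\text{for all }x, \tag{6}$$

$$L^\top L=\|v\|^2I_n+Z^\top G+G^\top Z. \tag{7}$$

Moreover, $G(v)=U\Delta(v)V$, where $U$ and $V$ are constant matrices and $\Delta(v)$ is a diagonal pencil of order $2w^2n$.

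*Proof:* We have $P_x^\top L-v_xI_n=\sum_{y\ne x}v_yP_x^\top P_y$. By (5), Proposition 6 applies to each term with the index $y$. Adding the results gives

$$P_x^\top L-v_xI_n=\sum_\mu\big(Z_\mu Q_{x\mu}+Q'_{x\mu}Z_\mu\big). \tag{8}$$

Again by (5), the matrices $Q_{x\mu}$ and $Q'_{x\mu}$ are supported in $\mathcal{E}_x$. Put

$$G_{x\mu}=\tfrac12\big(Q_{x\mu}+(Q'_{x\mu})^\top\big),\qquad G_x=[G_{x1};\dots;G_{xw}].$$

The symmetric part of (8) is (6). Multiplying (6) by $v_x$ and summing over $x$ gives (7).

Since $\mathcal{E}_x$ is symmetric, $G_{x\mu}$ is supported in $\mathcal{E}_x$. A second use of Proposition 6, now with the index $x$, writes the $\mu^{th}$ block of $G$ as

$$\sum_xv_xG_{x\mu}=\sum_{\nu=1}^w\big(Z_\nu\hat Q_{\mu\nu}+\hat Q'_{\mu\nu}Z_\nu\big). \tag{9}$$

Thus $G$ is a sum of $2w^2$ terms $U_iZ_{\nu(i)}V_i$ with constant $U_i$ and $V_i$. Place the $U_i$ side by side to form $U$, stack the $V_i$ to form $V$, and let $\Delta$ have the diagonal blocks $Z_{\nu(i)}$. ∎

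### B. Exact removal of a small error

Adding rows can only increase a Gram matrix. The next result shows how to subtract from one, provided that the subtracted term acts on a different tensor factor.

*Proposition 8:* Let $F(v)$ be an $f\times n$ pencil, and let $\Phi_x$ be constant $f\times n$ matrices with

$$F^\top\Phi_x+\Phi_x^\top F=v_xI_n\quad\text{for all }x. \tag{10}$$

Let $\tilde G(v)=U\Delta(v)V$ have $n$ columns, where $\Delta(v)=\sum_xv_x\Delta_x$ is diagonal of order $p$. Put $\Theta=\sum_xV^\top\Delta_x\otimes\Phi_x$. Let $\theta$ and $\kappa$ be positive numbers with $\theta\ge\|\Theta\|$ and $\kappa\ge2\theta\|U\|$. Then there is an $(f+p)n\times n^2$ pencil $E(v)$ such that

$$E^\top E=I_n\otimes F^\top F-\kappa^{-2}\,\tilde G^\top\tilde G\otimes I_n.$$

*Proof:* Let $\Psi(v)=\Delta(v)V\otimes I_n$ and $\hat F=I_n\otimes F$. Then

$$\Theta\Psi=\sum_xV^\top\Delta_x\Delta(v)V\otimes\Phi_x.$$

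Each matrix $V^\top\Delta_x\Delta(v)V$ is symmetric, because diagonal matrices commute. Hence (10) gives

$$\hat F^\top\Theta\Psi+(\Theta\Psi)^\top\hat F=\sum_xv_xV^\top\Delta_x\Delta(v)V\otimes I_n=\Psi^\top\Psi. \tag{11}$$

Put $\tau=1/(2\theta^2)$ and

$$\Omega=\tau I_{pn}-\tau^2\Theta^\top\Theta-\kappa^{-2}\,U^\top U\otimes I_n.$$

Each of the two subtracted matrices has norm at most $\tau/2$, so $\Omega$ is positive semidefinite. Define

$$E=[\hat F-\tau\Theta\Psi;\ \Omega^{1/2}\Psi].$$

By (11),

$$\begin{aligned}E^\top E&=\hat F^\top\hat F+\Psi^\top\big(-\tau I_{pn}+\tau^2\Theta^\top\Theta+\Omega\big)\Psi\\&=\hat F^\top\hat F-\kappa^{-2}\Psi^\top(U^\top U\otimes I_n)\Psi.\end{aligned}$$

The last product equals $\tilde G^\top\tilde G\otimes I_n$. ∎

### C. The construction

We now give the main construction. The matrix $B$ in the statement is needed only in Section V.

*Theorem 1:* Suppose that a decoding table of length $n$ and width $w$ is given, and let $B$ be any real $k\times N$ matrix, $k\ge0$. Then there are constants $c_1,c_2>0$ and a pencil with at most $(10w^2+2k)n^2$ rows, and with columns indexed by $\mathcal{A}^2$, whose Gram matrix is diagonal. The diagonal entry at $(a,b)$ is

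$$c_1\|v\|^2+c_2\big(\|S_av\|^2+\|S_bv\|^2\big)-\|Bv\|^2. \tag{12}$$

*Proof:* Take $G$ from Proposition 7 and set

$$F=[L;Z],\qquad\Phi_x=[\tfrac12P_x;\,-G_x].$$

Then $F$ has $f=(w+1)n$ rows, and (6) gives (10). Let

$$\tilde G=[G;\ (Bv)_1I_n;\ \dots;\ (Bv)_kI_n].$$

The added blocks are diagonal pencils. So $\tilde G$ factors as required in Proposition 8, with $p=(2w^2+k)n$. Also, $\tilde G^\top\tilde G=G^\top G+\|Bv\|^2I_n$. Choose $\kappa$ and $E$ as in that proposition.

Define the $wn\times n$ pencil $\Gamma=\kappa Z-\kappa^{-1}G$. By (7),

$$F^\top F+\Gamma^\top\Gamma=\|v\|^2I_n+(1+\kappa^2)Z^\top Z+\kappa^{-2}G^\top G. \tag{13}$$

The pencil $M_0=[E;\ \Gamma\otimes I_n]$ has the Gram matrix

$$I_n\otimes F^\top F+\big(\Gamma^\top\Gamma-\kappa^{-2}\tilde G^\top\tilde G\big)\otimes I_n.$$

Let $M_0'$ be obtained from $M_0$ by exchanging columns $(a,b)$ and $(b,a)$ for all $a,b$. This exchanges the two tensor factors in the Gram matrix. By (13), the Gram matrix of $[M_0;M_0']$ is $\Lambda\otimes I_n+I_n\otimes\Lambda$, where

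$$\begin{aligned}\Lambda&=F^\top F+\Gamma^\top\Gamma-\kappa^{-2}\tilde G^\top\tilde G\\&=\big(\|v\|^2-\kappa^{-2}\|Bv\|^2\big)I_n+(1+\kappa^2)Z^\top Z.\end{aligned}$$

This matrix is diagonal. Multiplying $[M_0;M_0']$ by $\kappa/\sqrt2$ gives (12), with $c_1=\kappa^2$ and $c_2=\kappa^2(1+\kappa^2)/2$. The number of rows is

$$2\big((f+p)n+wn^2\big)=2(2w^2+2w+1+k)n^2\le(10w^2+2k)n^2.$$ ∎

*Theorem 2:* A two-query code of length $m$ and width $u$ gives an SSD design for $N=2^t$ antennas with

$$R\ge\frac1{80\,t^2u^2}\qquad\text{and}\qquad T\le40\,t^2u^2m^{4t}.$$

If the code is bounded and $u\le N$, then the singular values of all the weight matrices can be taken to lie in $[1,N^c]$, where $c$ is an absolute constant.

*Proof:* Proposition 3 gives a table with $n=m^{2t}$ and $w=2tu$. Apply Theorem 1 with $k=0$. The forms (12) are then positive definite. Proposition 1 gives an SSD design with $K=n^2$ and $T\le10w^2n^2$. The bound on the singular values is proved in Appendix A. ∎

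*Corollary 1:* For every $\epsilon>0$ there is a constant $C$ such that, for all large $N$, there is an SSD design with

$$R\ge N^{-\epsilon}\qquad\text{and}\qquad T\le2^{(\log N)^C}.$$

The singular values of its weight matrices lie between $1$ and $N^{O(1)}$.

*Proof:* Fix a power of two $r\ge2$ with $2H_2(1/r)<\epsilon$, and apply Theorem 2 to the code of Proposition 4. By (3), $1/R=O(t^2N^{2H_2(1/r)})$ and $\log T=O(t^r)$. If $N$ is not a power of two, round it up and delete the extra columns. Deleting columns preserves the bounds on the singular values. ∎

By (2), if the symbols are integers, every non-zero codeword difference of these designs has least singular value at least $1$. The codes therefore have the non-vanishing determinant property.

## V. GENERALIZED COMPLEX ORTHOGONAL DESIGNS

The designs of Section IV need not be GCODs, because the forms $\|S_av\|^2$ in (12) are not diagonal. In this section we remove these forms by repeated use of Theorem 1. Each step subtracts the unwanted form left by the previous step, and leaves a new one that typically involves fewer antennas.

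### A. The recursive construction

*Theorem 3:* Let $N=2^t$, and let $r>\sqrt t$ be an integer. There is a GCOD for $N$ antennas with

$$\frac1R=O\big(t\,\mathsf{b}(2t/r+1)^2\big)\qquad\text{and}\qquad\log T=O\big(t\,\mathsf{b}(3r)\big),$$

where the implied constants are absolute.

*Proof:* Use the table of Proposition 5, with length $n$ and width $w$. For $(a,b)\in\mathcal{A}^2$, let $\Sigma(a,b)$ be the set of $x$ such that column $x$ of $[S_a;S_b]$ is non-zero. For a sequence $\mathbf{a}=((a_1,b_1),\dots,(a_i,b_i))$, put

$$\Sigma_{\mathbf{a}}=\bigcap_{j=1}^i\Sigma(a_j,b_j),$$

with $\Sigma_{\mathbf{a}}=\mathcal{N}$ when $i=0$. Let $\Pi_{\mathbf{a}}$ be the coordinate projection onto $\Sigma_{\mathbf{a}}$.

We construct, for each $i\ge0$, a pencil $M_i$ with the following properties.

1) Its columns are indexed by $(\mathcal{A}^2)^i$, and it has at most $14\,i\,w^2n^{2i}$ rows.
2) Its Gram matrix is diagonal, with entry $\sum_xl_{\mathbf{a},x}v_x^2+\|B_{\mathbf{a}}v\|^2$ at $\mathbf{a}$.
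3) The matrix $B_{\mathbf{a}}$ has $2w$ rows and satisfies $B_{\mathbf{a}}\Pi_{\mathbf{a}}=B_{\mathbf{a}}$.
4) All the coefficients $l_{\mathbf{a},x}$ are non-negative, and they are positive if $i\ge1$.

For $i=0$, take the pencil with one column and no rows, with $l=0$ and $B=\mathbf{0}$.

Suppose that $M_i$ has been constructed. For each $\mathbf{a}$, apply Theorem 1 with $B=B_{\mathbf{a}}$, and substitute $\Pi_{\mathbf{a}}v$ for $v$. The resulting pencil $M_{\mathbf{a}}$ has at most $(10w^2+4w)n^2\le14w^2n^2$ rows. By property 3, the entry of its Gram matrix at $(a,b)$ is

$$c_1\|\Pi_{\mathbf{a}}v\|^2+c_2\big(\|S_a\Pi_{\mathbf{a}}v\|^2+\|S_b\Pi_{\mathbf{a}}v\|^2\big)-\|B_{\mathbf{a}}v\|^2,$$

where $c_1,c_2>0$ may depend on $\mathbf{a}$.

Let $M_{i+1}$ be the stack of $M_i\otimes I_{n^2}$ and the block-diagonal pencil with blocks $M_{\mathbf{a}}$. Both parts have diagonal Gram matrices. In their sum the terms $\|B_{\mathbf{a}}v\|^2$ cancel, and the entry at $\mathbf{a}'=(\mathbf{a},(a,b))$ is

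$$\sum_xl_{\mathbf{a},x}v_x^2+c_1\|\Pi_{\mathbf{a}}v\|^2+\|B_{\mathbf{a}'}v\|^2,\qquad B_{\mathbf{a}'}=\sqrt{c_2}\,[S_a;S_b]\,\Pi_{\mathbf{a}}.$$

The columns of $B_{\mathbf{a}'}$ outside $\Sigma_{\mathbf{a}'}$ are zero. The number of rows of $M_{i+1}$ is at most $14(i+1)w^2n^{2i+2}$. The coefficients $l$ never decrease, and they all become positive at the first step, where $\Pi_{\mathbf{a}}=I_N$. This completes the induction.

Now let $h=\lceil36\ln(2N)\rceil$, and choose $\mathbf{a}$ uniformly from $(\mathcal{A}^2)^h$. By Proposition 5, a given $x$ lies outside $\Sigma(a_j,b_j)$ with probability $1/36$, independently for each $j$. Hence

$$\Pr\{\Sigma_{\mathbf{a}}\text{ is non-empty}\}\le N(35/36)^h\le\tfrac12.$$

Keep only the columns of $M_h$ for which $\Sigma_{\mathbf{a}}$ is empty. There are at least $n^{2h}/2$ of them. For each of them $B_{\mathbf{a}}=\mathbf{0}$, so its Gram entry is a positive definite diagonal form. Proposition 1 now gives a GCOD with

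$$R\ge\frac1{56\,hw^2}\qquad\text{and}\qquad T\le28\,hw^2n^{2h}.$$

Substituting $h=O(t)$ and the values of $n$ and $w$ from Proposition 5 proves the theorem. ∎

*Corollary 2:*

1) For every $\delta>0$ there is a constant $C$ such that, for all large $N$, there is a GCOD with $R\ge(\log N)^{-C}$ and $T\le2^{N^\delta}$.
2) For all large $N$, there is a GCOD for which both $1/R$ and $\log T$ are at most $2^{O(\sqrt{\log N}\log\log N)}$.

*Proof:* For the first part, fix $0<\eta\le1/8$ with $H_2(4\eta)<\delta$, and take $r=\lceil\eta t\rceil$. For large $t$ we have $r>\sqrt t$ and $3r\le4\eta t$. Theorem 3 and (3) give

$$1/R=O\big(t(t+1)^{4/\eta+2}\big)\qquad\text{and}\qquad\log T=O\big(tN^{H_2(4\eta)}\big).$$

For the second part, take $r=\lfloor\sqrt t\rfloor+1$. Both $\mathsf{b}(2t/r+1)$ and $\mathsf{b}(3r)$ are then $(t+1)^{O(\sqrt t)}$.

In both parts, rounding $N$ up to a power of two does not affect the stated bounds. ∎

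### B. Comparison of delays

Table I compares the new designs with those obtained by splitting the antennas and repeating a rate-$1/2$ COD. Here $\delta$ and $\epsilon$ are arbitrary constants in $(0,1)$, and $C$ depends on $\delta$.

TABLE I
LOGARITHM OF THE DELAY OF FULL-DIVERSITY SSD DESIGNS

| Rate | Repetition of [2], [4] | New designs | Type of new design |
|---|---|---|---|
| $(\log N)^{-C}$ | $N/\mathrm{polylog}\,N$ | $N^{\delta}$ | GCOD (Corollary 2) |
| $2^{-O(\sqrt{\log N}\log\log N)}$ | $N^{1-o(1)}$ | $N^{o(1)}$ | GCOD (Corollary 2) |
| $N^{-\epsilon}$ | $\Theta(N^{1-\epsilon})$ | $\mathrm{polylog}\,N$ | SSD (Corollary 1) |

## VI. DISCUSSION

We have shown that exact symbol-by-symbol ML decoding with full diversity is possible at rate $N^{-o(1)}$ with delay $2^{N^{o(1)}}$, even within the class of GCODs. The constants are large, and the designs are not proposed for small arrays. The following questions are not settled here.

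- Can a rate bounded away from zero be attained with delay $2^{o(N)}$? Corollary 2 comes within a polylogarithmic factor in the rate.
- Do CODs with the parameters of Corollary 2 exist? Unequal weights are essential to our method, since $\kappa$ must be large.
- How much coding gain must be given up? At equal energy per symbol, the worst-channel gain in Corollary 1 is within a factor $N^{O(1)}$ of that of a design with unitary weights. We have not optimized the exponent, and we prove no such bound for the GCODs.
- Two-server private information retrieval with communication $2^{O((\log\log N)^2)}$ was recently given in [16]. A real two-query code whose width and logarithmic length are of that order would, by Theorem 2, give SSD designs with $1/R$ and $\log T$ of the same order. We have not determined whether that protocol gives such a code.

## APPENDIX A

## THE BOUND ON SINGULAR VALUES IN THEOREM 2

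By Proposition 3 the table is bounded. We may therefore define $\mathcal{E}_x$ using only vectors $\alpha,\beta$ with entries in $[-1,1]$. The set is still symmetric, and (5) still holds.

For a matrix $Q$, let $\rho(Q)$ be the largest of its absolute row sums and absolute column sums. Then $\rho$ is subadditive and invariant under transposition, and $\|Q\|\le\rho(Q)$. The matrices produced by Proposition 6 satisfy $\rho(Q_\mu),\rho(Q'_\mu)\le\rho(Q)$.

Since $\rho(P_x^\top P_y)=1$, we get $\rho(G_{x\mu})\le N$. The matrices $\hat Q_{\mu\nu}$ and $\hat Q'_{\mu\nu}$ in (9) then have $\rho\le N^2$. So every $U_i$ and $V_i$ in the proof of Proposition 7 has norm at most $N^2$. With $k=0$ in Theorem 1, it follows that

$$\|U\|,\|V\|\le2wN^2,\qquad\|\Phi_x\|\le2wN,\qquad\|\Delta_x\|\le1.$$

Hence $\|\Theta\|\le4w^2N^4$, and we may take $\theta=4w^2N^4$ and $\kappa=16w^3N^6$.

Divide the pencil of Theorem 1 by $\kappa$. Since $\|S_av\|^2\le wN\|v\|^2$, equation (12) shows that every weight matrix $A$ satisfies

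$$\|v\|^2\le\|Av\|^2\le\big(1+(1+\kappa^2)wN\big)\|v\|^2.$$

Finally, $w=2tu\le2tN\le N^2$, so the factor on the right is at most a fixed power of $N$. ∎
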